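\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{{\bf A}}
\renewcommand{\P}{{\bf P}}
\renewcommand{\k}{{\bf k}}
\renewcommand{\O}{\mathcal O}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Gad}{G_{\rm ad}}
\newcommand{\Weyl}{\mathfrak W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
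\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Equivariant classes of arbitrary orbits in representations of reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the equivariant class of the orbit closure of any vector in any representation of a connected reductive group in terms of Newton polyhedra on the flag variety.
There is no restriction on the stabiliser, the weights, or the characteristic, and a variant covers every connected linear algebraic group.
We use the formula to find the degrees of orbits of singular curves on a quadric surface, and of self-maps of the line in any characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Move a curve on a quadric surface by the automorphisms of the surface.
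What is the degree of the variety that it sweeps out, and how does this degree depend on the singularities of the curve?
One can ask the same about any vector \(w\) in a representation \(W\) of an algebraic group \(G\), and sharpen the question by asking for the equivariant class of the orbit closure \(\Orb(w)\).
Deopurkar \cite{Deo} found this class for tori and for \(G=\GL(2)\).
For \(\GL(2)\), he assumes that the characteristic is zero, that the stabiliser is finite, and that the centre acts with positive weights.
Our main theorem (Theorem~\ref{thm:main}) gives the class for every connected reductive group, every representation, and every vector, without any of these assumptions.
As in \cite{Deo}, the answer is read from Newton polyhedra that record the vanishing of the coordinates of \(w\).
There they are indexed by the points of \(\P^1\); here they are indexed by the divisors over the flag variety.
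Appendix~\ref{sec:nonred} deals with groups that are not reductive.

Earlier results in higher rank concern particular representations or particular kinds of orbits.
Aluffi and Faber found the degrees of the orbits of binary forms \cite{AF93} and of all plane curves \cite{AF00}.
Equivariant classes have been found for configurations of points \cite{LPST}, for many plane quartics \cite{LPT}, and for a general cubic surface \cite{DPT}.
There are also integral formulas for degrees, due to Kazarnovskii \cite{Kaz} for the closure of a reductive group in a space of matrices, to Brion \cite{Bri89} for spherical varieties, and to Timashev \cite{Tim} for varieties of complexity one.
These three are the closest in shape to ours.
They apply when a Borel subgroup has an orbit of codimension at most one.
For an orbit with finite stabiliser, this codimension is the dimension of the flag variety, so a general such orbit closure falls under the last two only when the semisimple rank is at most one.

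We state two applications in \S\ref{sec:introcurves} and \S\ref{sec:intromaps}, and then the main theorem in \S\ref{sec:intromain}.
The first application is an analogue for \(\P^1\times\P^1\) of the theorem of Aluffi and Faber on plane curves.
The second extends results of Deopurkar and Gotou to positive characteristic.

\subsection{Curves on a quadric surface}\label{sec:introcurves}
Assume that the characteristic is zero.
Let \(X\subset\P^1\times\P^1\) be a reduced curve of bidegree \((a,b)\) that contains no fibre of either projection.
Given \(p\in X\), choose affine coordinates \(x,y\) on the two factors vanishing at \(p\).
The equation \(f(x,y)\) of \(X\) has degree at most \(a\) in \(x\) and at most \(b\) in \(y\).
Let \(R\) be the part of the first quadrant under the Newton polygon of \(f\), which meets the axes at \((l,0)\) and \((0,m)\).
Let \(y=\xi_1(x),\dots,\xi_m(x)\) be the Puiseux roots of \(f\) through \(p\), and let \(r_i(\rho)\) be the number of \(j\), including \(j=i\), with \(\ord(\xi_i-\xi_j)\geq\rho\).
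Set
\[
\gamma(r)=30ab(r^3-3r+2)-12(a+b)(r^4-4r+3)+4(r^5-5r+4),
\]
so that \(\gamma(1)=0\), and
\begin{align*}
\kappa(p)={}&720\int_R st(a-s)(b-t)\,ds\,dt-(180ab-96a-96b+40)\operatorname{Area}(R)\\
&+m(30ab-12a-24b+8)+l(30ab-24a-12b+8)+\sum_{i=1}^m\int_{\ord\xi_i}^\infty\gamma(r_i(\rho))\,d\rho .
\end{align*}
This number is zero if \(X\) is smooth at \(p\) and transverse to both fibres through \(p\).

\begin{theorem}\label{thm:curves}
Let \(\overline\Gamma\subset\PGL(2)\times\PGL(2)\) be the stabiliser of \(X\), and let \(\Orb(X)\) be the closure of the orbit of \(X\) in the linear system \(|\O(a,b)|\).
The number
\[
20a^3b^3-180a^2b^2+156ab(a+b)-48(a^2+b^2)-88ab+16(a+b)-\sum_{p\in X}\kappa(p)
\]
equals \(|\overline\Gamma|\deg\Orb(X)\) if \(\overline\Gamma\) is finite, and is zero otherwise.
\end{theorem}

Table~\ref{tab:kappa} lists some values of \(\kappa\).
For example, a smooth curve of bidegree \((2,2)\) gives \(96\).
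A smooth curve of bidegree \((3,3)\), which is a canonical curve of genus four, gives \(4320-84e\), where \(e\) counts the points of total ramification of its two trigonal maps.
The proof is in \S\ref{sec:curves}.

\begin{table}[h]
\centering
\begin{tabular}{ll}
\toprule
Point \(p\) & Contribution \(\kappa(p)\)\\
\midrule
Smooth, with contact of order \(l\) with \(y=0\) & \((l-1)^2\big(30ab-12a-4(l+2)(3b-1)\big)\)\\
Smooth, with contact of order \(m\) with \(x=0\) & \((m-1)^2\big(30ab-12b-4(m+2)(3a-1)\big)\)\\
Ordinary \(r\)-fold point, not tangent to a fibre & \(r\gamma(r)\)\\
\(A_j\)-singularity, not tangent to a fibre & \((j+1)\big(120ab-132(a+b)+104\big)\)\\
\bottomrule
\end{tabular}
\medskip
\caption{Local terms in Theorem~\ref{thm:curves}.}\label{tab:kappa}
\end{table}

\subsection{Rational self maps}\label{sec:intromaps}
Now let the characteristic be arbitrary.
Let \(\varphi\in\Hom(\k^2,\Sym^n\k^2)\) be a pair of binary forms of degree \(n\), which may have common zeros.
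The fixed points of \(\varphi\) are the zeros of a form of degree \(n+1\), which we assume to be non-zero.
For \(u\in\P^1\), let \(j_u\) be the order of this form at \(u\), let \(d_u\) be the multiplicity of \(u\) as a base point of \(\varphi\), and set \(m_u=\min(j_u,d_u+1)\).

\begin{theorem}\label{thm:maps}
Let \(\overline\Gamma\subset\PGL(2)\) be the stabiliser group scheme of \([\varphi]\) under conjugation.
The number
\[
n^3-n-\sum_{u\in\P^1}m_u(m_u-1)(3n+1-2m_u)
\]
equals \(|\overline\Gamma|\deg\Orb([\varphi])\) if \(\overline\Gamma\) is finite, and is zero otherwise.
\end{theorem}

In characteristic zero, the degree formula is due to Deopurkar \cite[Theorem~1.2]{Deo} when there are no base points, and to Gotou \cite{Got} in general.
Both split the representation into irreducibles, which need not be possible in positive characteristic.
Theorem~\ref{thm:maps} includes inseparable maps.
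For instance, the Frobenius map \(x\mapsto x^q\) has stabiliser \(\PGL(2,{\bf F}_q)\), of order \(q^3-q\), and its orbit closure is a linear space.
The proof is in \S\ref{sec:maps}.

\subsection{Main theorem}\label{sec:intromain}
Let \(G\) be a connected reductive group over an algebraically closed field \(\k\).
Fix a maximal torus \(T\), with character lattice \(M\) and Weyl group \(\Weyl\).
Fix a Borel subgroup \(B=TU\), and call the roots of \(U\) \emph{negative}.
Write \(\chi'\geq\chi\) if \(\chi'-\chi\) is a sum of positive roots, possibly empty.
Let \(F=B\backslash G\) be the flag variety, and set \(n=\dim F\).
For \(\lambda\in M\), let \(L_\lambda\) be the line bundle on \(F\) whose sections are the functions on \(G\) satisfying \(f(bg)=\lambda(b)f(g)\).
Its class extends linearly to \(\lambda\in M_\R\).

Let \(W\) be a representation of \(G\) of dimension \(N\), and let \(w\in W\).
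We identify \(A_G(W)\) with \(\Sym(M_\Q)^\Weyl\).
The top Chern class \(c_N(W)\) is then the product of the weights of \(W\).

For a weight \(\chi\) of \(W\), the coordinates of \(gw\) of weight at least \(\chi\) are functions of \(g\in G\).
They span a \(B\)-stable space, and hence define an ideal sheaf \(I_\chi\subset\O_F\).
Let \(\Xi\) be the set of weights \(\chi\) with \(I_\chi\neq0\).
Let \(C\subset M_\R\) be the convex cone, and \(M_w\subset M\) the lattice, spanned by \(\Xi\) and the negative roots.

Let \(E\) be a divisor over \(F\), that is, a prime divisor on a normal projective birational model of \(F\).
Its \emph{Newton polyhedron} is the convex cone \(\Lambda^E\subset M_\R\times\R\) spanned by
\[
(\chi,\ord_EI_\chi)\ \text{ for }\chi\in\Xi,\qquad(-\alpha,0)\ \text{ for the positive roots }\alpha,\qquad\text{and }(0,1).
\]
For \(\lambda\in C\), set \(\phi_E(\lambda)=\min\{r\mid(\lambda,r)\in\Lambda^E\}\).
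Proposition~\ref{prop:model} gives an explicit normalised blow-up \(Y\to F\) carrying \(\R\)-Cartier divisors \(D_\lambda\), piecewise linear in \(\lambda\in C\), such that
\begin{equation}\label{eq:adapted}
\ord_ED_\lambda=\phi_E(\lambda)\quad\text{for every divisor \(E\) over \(F\).}
\end{equation}
Condition \eqref{eq:adapted} determines \(D_\lambda\) up to pull-back, so the intersection numbers below do not depend on \(Y\).

Let \(\Gamma\subset G\) be the stabiliser group scheme of \(w\), and let \(\overline\Gamma\) be its image in the adjoint group \(\Gad\).
Fix a regular dominant weight \(\omega\) in the root lattice.
It defines an ample line bundle on the wonderful compactification of \(\Gad\), and we let \(\deg\overline\Gamma\) be the degree of the closure of \(\overline\Gamma\) there.
If \(\overline\Gamma\) is finite, this is its order.
For \(h\geq0\), set
\[
V_h(\lambda)=\sum_{j=0}^{\min(h,n)}\binom hj(-\omega)^{h-j}\,\frac{L_\omega^j\cdot(L_\lambda-D_\lambda)^{n-j}}{(n-j)!},
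\qquad\text{so that}\qquad V_0(\lambda)=\frac{(L_\lambda-D_\lambda)^n}{n!}.
\]
The intersection numbers are taken on \(Y\), and \((-\omega)^{h-j}\) is an element of \(\Sym(M_\Q)\).
The function \(V_h\) is polynomial on each cone of a rational fan with support \(C\).

Let \(d\lambda\) be the Lebesgue measure on the span of \(C\) normalised by \(M_w\).
On each maximal cone of the fan, the integral of \(V_h(\lambda)e^{-\langle\lambda,\xi\rangle}d\lambda\) converges for an open set of \(\xi\in\Hom(M,\R)\) to a rational function of \(\xi\).
We write \(\int_CV_h(\lambda)e^{-\lambda}d\lambda\) for the sum of these rational functions, as in \cite{Law}.
It is unchanged when the fan is refined, and it makes sense even if \(C\) contains a line.

\begin{theorem}\label{thm:main}
Let \(w\) be any vector in any representation \(W\) of \(G\), and set \(h=\dim\overline\Gamma\).
Then
\begin{equation}\label{eq:main}
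\deg(\overline\Gamma)\,[\Orb(w)]=c_N(W)\sum_{\sigma\in\Weyl}\sigma\left(\frac{1}{\prod_{\alpha>0}(-\alpha)}\int_CV_h(\lambda)\,e^{-\lambda}\,d\lambda\right).
\end{equation}
The right-hand side vanishes if \(h\) is replaced by a smaller non-negative integer.
If \(\Gamma\) is finite, then \(h=0\) and \(|\Gamma|=[M:M_w]\deg\overline\Gamma\).
\end{theorem}

For \(G=\GL(2)\), we have \(Y=\P^1\) and \(V_0(\lambda)=\deg L_\lambda-\sum_u\phi_u(\lambda)\).
We show in \S\ref{sec:rankone} that \eqref{eq:main} then gives \cite[Theorem~1.3]{Deo}.

\begin{remark}\label{rem:scope}
The integral in \eqref{eq:main} is a finite sum, written out in \eqref{eq:finite}.
Its terms are mixed Segre numbers of finitely many explicit ideals on \(F\).
In higher rank these must still be computed for the given \(w\), as we do for Theorem~\ref{thm:curves}; we do not claim a closed form for them in general.
As in \cite{Deo}, the formula gives the class weighted by the stabiliser.
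The polyhedra cannot separate the two factors, since they have the same shapes for all binary forms of a given degree with distinct roots.
\end{remark}

\subsection{Ideas in the proof}
We share with \cite{Deo} the plan of mapping a variety properly onto the orbit closure and localising on it.
We do not, however, resolve the orbit map.
We take the closure \(Z\) of its graph over the wonderful compactification of \(\Gad\), and accept that \(Z\) is singular.
The \(T\)-fixed locus of \(Z\) falls into pieces indexed by \(\Weyl\).
Near each piece, \(Z\) is a \(U\)-torsor over the spectrum of a multi-Rees algebra on \(F\), built from the ideals \(I_\chi\).
This one algebra accounts for all the ways in which translates of \(w\) can degenerate.
After blowing up \(F\), it is described by the divisors \(L_\lambda-D_\lambda\), in the manner of the polyhedral divisors of Altmann and Hausen \cite{AH}.
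We then degenerate its spectrum to a union of vector bundles, and their Euler classes add up to the integral in \eqref{eq:main}.

\subsection{Conventions and organisation}
Varieties are integral, and Chow groups have rational coefficients.
We use the same symbol for a line bundle and its first Chern class.
The order of a finite group scheme is the dimension of its coordinate ring.
We write \(\cQ\) for the fraction field of \(A_T=\Sym(M_\Q)\), and \(x_+\) for \(\max(x,0)\).

Section~\ref{sec:newton} constructs \(Y\) and computes the equivariant multiplicity of a multi-Rees algebra.
Section~\ref{sec:param} introduces \(Z\), and Section~\ref{sec:local} describes it near its fixed locus.
Section~\ref{sec:localisation} proves the main theorem, and Section~\ref{sec:applications} contains the applications.
Appendix~\ref{sec:nonred} extends the formula to all connected linear algebraic groups.

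\section{Newton polyhedra and blow-ups}\label{sec:newton}

In this section \(F\) is any projective variety, and \(L_\lambda\), for \(\lambda\in M\), are the line bundles associated with a \(T\)-torsor on \(F\).
Fix finitely many pairs \((\gamma_j,J_j)\), where \(\gamma_j\in M\) and \(J_j\) is a non-zero coherent fractional ideal on \(F\).
Let \(C\) be the cone and \(M'\) the lattice spanned by the \(\gamma_j\), and let \(r\) be the rank of \(M'\).
Set
\[
\fa_\lambda=\sum_{\substack{n_j\in\Z_{\geq0}\\ \sum n_j\gamma_j=\lambda}}\ \prod_jJ_j^{n_j}
\qquad\text{and}\qquad
\cR=\bigoplus_{\lambda\in M'}\fa_\lambda\otimes L_\lambda .
\]
We assume that \(\fa_0=\O_F\).
Since \(\cR\) is a finitely generated \(\O_F\)-algebra, each \(\fa_\lambda\) is then coherent.

\subsection{The blow-up}
For a divisor \(E\) over \(F\) and \(\lambda\in C\), set
\begin{equation}\label{eq:lp}
\phi_E(\lambda)=\min\Big\{\sum n_j\ord_EJ_j\ \Big|\ n_j\in\R_{\geq0},\ \sum n_j\gamma_j=\lambda\Big\}.
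\end{equation}
Because \(\fa_0=\O_F\), the function being minimised is non-negative on the rational cone of solutions for \(\lambda=0\).
So the minimum exists, and it is attained at a vertex of the polyhedron of solutions.
Such a vertex is supported on a set of \(\gamma_j\) that form a basis of \(M'_\R\); we call such a set simply a \emph{basis}.
The function \(\phi_E\) is convex and positively homogeneous.

Cut \(C\) by all the hyperplanes of \(M'_\R\) spanned by some of the \(\gamma_j\).
The resulting fan carries a strictly convex piecewise linear function, namely the sum of the absolute values of the equations of these hyperplanes.
By star subdivisions, refine it to a fan \(\Sigma\) that is unimodular for \(M'\) and still carries a rational strictly convex function \cite[\S11.1]{CLS}.
Choose \(d\geq1\) so that \(M''=dM'\) lies in the integer span of every basis.
Let \(\beta_1,\dots,\beta_k\) be the primitive vectors of \(M''\) on the rays of \(\Sigma\).
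Let \(\pi\colon Y\to F\) be the normalised blow-up of \(\fa_{\beta_1}\cdots\fa_{\beta_k}\).
Define Cartier divisors \(D_{\beta_i}\) by \(\fa_{\beta_i}\O_Y=\O_Y(-D_{\beta_i})\), and extend \(\lambda\mapsto D_\lambda\) linearly on each cone of \(\Sigma\).

The next statement is of a known type; compare \cite[\S4]{ELMNP}.

\begin{proposition}\label{prop:model}
We have \(\ord_ED_\lambda=\phi_E(\lambda)\) for every \(\lambda\in C\) and every divisor \(E\) over \(F\).
For \(\lambda\in C\cap M''\), we have \(\fa_\lambda\O_Y=\O_Y(-D_\lambda)\).
\end{proposition}
\begin{proof}
If \(\lambda\in C\cap M''\), the vertices in \eqref{eq:lp} are integral, so \(\phi_E(\lambda)=\ord_E\fa_\lambda\).
In particular the first claim holds for \(\lambda=\beta_i\), and it remains to show that \(\phi_E\) is linear on each maximal cone \(\tau\) of \(\Sigma\).
Take \(\lambda\) in the interior of \(\tau\), and a basis that supports an optimal solution for \(\lambda\).
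No wall of the cone on this basis cuts \(\tau\), so this cone contains \(\tau\).
The basis therefore gives a linear function \(\ell\) with \(\phi_E\leq\ell\) on \(\tau\) and \(\phi_E(\lambda)=\ell(\lambda)\).
The convex function \(\phi_E-\ell\) has a maximum at an interior point of \(\tau\), and so it is constant.

For the second claim, write \(\lambda=\sum n_i\beta_i\) using the rays of one cone.
Then \(\prod\fa_{\beta_i}^{n_i}\subset\fa_\lambda\), so \(\O_Y(-D_\lambda)\subset\fa_\lambda\O_Y\).
The two sheaves have the same order along every prime divisor of the normal variety \(Y\), which gives the reverse inclusion.
\end{proof}

\subsection{Equivariant multiplicities}
For a \(T\)-scheme \(Z\), the localisation theorem \cite[Theorem~1]{EG} says that the push-forward
\[
i_*\colon A_*(Z^T)\otimes\cQ\longrightarrow A^T_*(Z)\otimes_{A_T}\cQ
\]
is an isomorphism.
Suppose that \(Z\) is a variety with a \(T\)-invariant map to \(F\) that is proper on \(Z^T\).
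We write \(\varepsilon(Z)\in A_*(F)\otimes\cQ\) for the push-forward of \(i_*^{-1}[Z]\).
This is a relative form of the equivariant multiplicity of \cite{Bri97}.
If \(Z'\to Z\) is proper, equivariant, and generically finite of degree \(e\), then \(\varepsilon(Z')=e\,\varepsilon(Z)\).

Let \(T\) act on \(\Spec\cR\) so that a function \(f\) of degree \(\lambda\) satisfies \(f(tz)=\lambda(t)f(z)\).
Since \(\cR_0=\O_F\), the fixed locus embeds in \(F\) as a closed subscheme.
Normalise \(d\lambda\) by \(M'\).

\begin{proposition}\label{prop:rees}
We have
\begin{align}
\varepsilon(\Spec\cR)&=d^{\,r}\sum_\tau\pi_*\Big(\prod_{\beta_i\in\tau}\big(\beta_i-L_{\beta_i}+D_{\beta_i}\big)^{-1}\cap[Y]\Big)\label{eq:finite}\\
&=\int_C\pi_*\big(e^{L_\lambda-D_\lambda}\cap[Y]\big)\,e^{-\lambda}\,d\lambda,\notag
\end{align}
where \(\tau\) runs over the maximal cones of \(\Sigma\).
\end{proposition}
\begin{proof}
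Let \(\cR''\subset\cR\) be the sum of the pieces with degree in \(M''\), and set
\[
\cR_Y=\bigoplus_{\lambda\in C\cap M''}\pi^*L_\lambda(-D_\lambda).
\]
The map \(\Spec\cR\to\Spec\cR''\) is finite of degree \([M':M'']=d^{\,r}\).
By Proposition~\ref{prop:model}, the algebra \(\cR_Y\) is a quotient of \(\pi^*\cR''\).
So \(\Spec\cR_Y\to\Spec\cR''\) is proper and birational, and \(\varepsilon(\Spec\cR)=d^{\,r}\varepsilon(\Spec\cR_Y)\).

The algebra \(\cR_Y\) is generated by the line bundles \(N_i=\pi^*L_{\beta_i}(-D_{\beta_i})\).
Hence \(\Spec\cR_Y\) is a closed subvariety of the total space \(\cV\) of \(\bigoplus N_i^{-1}\), where \(T\) acts on the \(i\)-th summand with weight \(\beta_i\).
The fixed locus of \(\cV\) is the zero section \(Y\).
For a maximal cone \(\tau\), let \(\cV_\tau\subset\cV\) be the sum of the \(N_i^{-1}\) with \(\beta_i\in\tau\).

Choose a strictly convex function \(\psi\) on \(\Sigma\) that is integral on \(C\cap M''\), and consider
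\[
\bigoplus_{\lambda\in C\cap M''}(\cR_Y)_\lambda\otimes z^{\psi(\lambda)}\k[z]\ \subset\ \cR_Y[z,z^{-1}].
\]
This is the \(\O_Y[z]\)-algebra generated by the \(N_iz^{\psi(\beta_i)}\).
Its spectrum is a \(T\)-stable subvariety of \(\cV\times\A^1\), flat over \(\A^1\), whose fibre at \(z=1\) is \(\Spec\cR_Y\).
By strict convexity, a monomial in the generators is zero modulo \(z\) unless the \(\beta_i\) occurring in it lie in one cone.
The remaining monomials map isomorphically onto distinct graded pieces.
So the fibre at \(z=0\) is the reduced union of the \(\cV_\tau\), and
\[
[\Spec\cR_Y]=\sum_\tau[\cV_\tau]\quad\text{in }A^T_*(\cV).
\]
The zero section of \(\cV_\tau\) has class \(\prod_{\beta_i\in\tau}(\beta_i-N_i)\cap[\cV_\tau]\).
This proves the first equality.

For the second, write \(\lambda\in\tau\) as \(\sum n_i\beta_i\).
Then \(L_\lambda-D_\lambda=\sum n_iN_i\) and \(d\lambda=d^{\,r}\prod dn_i\).
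Since \(N_i\) is nilpotent, we have \(\int_0^\infty e^{-n_i(\beta_i-N_i)}dn_i=(\beta_i-N_i)^{-1}\).
\end{proof}

\section{Class of an orbit using the wonderful compactification}\label{sec:param}

Let \(B^+=TU^+\) be the Borel subgroup opposite to \(B\).
Let \(\A\) be the affine space whose coordinates are the characters \(-\alpha\), for the simple roots \(\alpha\).
It contains the maximal torus \(T_{\rm ad}\) of \(\Gad\) as a dense open subset, and we call its origin \(o\).

The wonderful compactification \(\overline G\) of \(\Gad\) is due to De Concini and Procesi \cite{DP}, and in arbitrary characteristic to Strickland \cite{Str}.
It is a smooth projective variety containing \(\Gad\) as a dense open subset, to which the left and right actions of \(G\) extend.
We use the following properties; see \cite[\S6.1]{BK}.
\begin{enumerate}
\item[(W1)] Multiplication \(U\times T_{\rm ad}\times U^+\to\Gad\) extends to an open embedding \(U\times\A\times U^+\to\overline G\). The complement of the image is the closure of \(\Gad-UT_{\rm ad}U^+\).
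\item[(W2)] Every \(G\times G\)-orbit meets \(\A\). The orbit of \(o\) is \(G/B^+\times B\backslash G\), with \(o\) as the base point.
\item[(W3)] There is an ample \(G\times G\)-linearised line bundle \(\cL_\omega\) on \(\overline G\) whose restriction to \(oG=B\backslash G\) is \(L_\omega\), with the left action of \(T\) on its fibres given by \(-\omega\).
\end{enumerate}
From now on, equivariant classes refer to the left action.

For use in the appendix, we let the vector move in a family.
Let \(S\) be a projective variety with an ample line bundle \(A\), and let \(w\colon S\dashrightarrow W\) be a rational map.
We assume that
\begin{equation}\label{eq:hyp}
\text{\(S\) is a point, or some central \(\Gm\subset G\) acts on \(W\) with positive weights.}
\end{equation}
Theorem~\ref{thm:main} needs only the first case.
Let \(\Orb(w)\) be the closure of the set of vectors \(gw(s)\), and let
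\[
Z\subset\overline G\times S\times W
\]
be the closure of the set of points \((\overline g,s,gw(s))\), where \(\overline g\) is the image of \(g\) in \(\Gad\).
The projection \(f\colon Z\to\Orb(w)\) is proper, surjective, and \(G\)-equivariant.
Let \(\cL\) be the pull-back of \(\cL_\omega\boxtimes A\) to \(Z\).
Let \(h\) be the dimension of the generic fibre of \(f\), and let \(\deg f>0\) be its degree with respect to \(\cL\).

\begin{proposition}\label{prop:push}
In \(A_T(W)\), we have \(f_*(\cL^h\cap[Z])=\deg f\cdot[\Orb(w)]\), and \(f_*(\cL^{j}\cap[Z])=0\) for \(j<h\).
If \(S\) is a point, then \(h=\dim\overline\Gamma\) and \(\deg f=\deg\overline\Gamma\).
\end{proposition}
\begin{proof}
The group \(A^T_i(\Orb(w))\) is zero for \(i>\dim\Orb(w)\), and is spanned by the fundamental class for \(i=\dim\Orb(w)\).
In the latter case, the coefficient can be computed non-equivariantly over the generic point.
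This proves the first statement.

Suppose that \(S\) is a point, and let \(Z_G\) be the scheme-theoretic centre of \(G\).
Then \(Z\) has the dense open orbit \(Z^\circ=G/(\Gamma\cap Z_G)\), which maps onto \(Gw=G/\Gamma\) with fibre \(\overline\Gamma\) over \(w\).
By homogeneity, \(f\) is flat over \(Gw\), so \(h\) and \(\deg f\) can be computed on \(f^{-1}(w)\).
Again by homogeneity, \(Z-Z^\circ\) meets this fibre in dimension less than \(h\).
So the top-dimensional cycle of \(f^{-1}(w)\) is that of the closure of \(\overline\Gamma\).
\end{proof}

\section{Local structure of the parametrisation}\label{sec:local}

For \(g\in G\), let \(\Omega_g=U\A U^+g\subset\overline G\), and let \(F_g\subset B\backslash G\) be the image of \(U^+g\).
We identify \(F_g\) with \(U^+\), so that \(y\mapsto yg\) is a section of \(G\to B\backslash G\) over \(F_g\).
The union \(\Omega=\bigcup_g\Omega_g\) is open, and is stable under \(B\) on the left and \(G\) on the right.

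\begin{lemma}\label{lem:cover}
\leavevmode
\begin{enumerate}
\item The quotient map \(\Gad\to B\backslash G\) extends to a morphism \(p\colon\Omega\to B\backslash G\) with \(p^{-1}(F_g)=\Omega_g\).
\item We have \(\Omega^T=oG\), and \(\overline G^{\,T}\) is the disjoint union of the \(\sigma oG\) for \(\sigma\in\Weyl\).
\end{enumerate}
\end{lemma}
\begin{proof}
Define \(p\) on \(\Omega_g\) by \(uayg\mapsto Byg\).
These maps agree with the quotient map on a dense open subset, so they glue.
By (W1), the set \(\Omega-\Omega_g\) is the closure in \(\Omega\) of \(\Gad-\Omega_g\).
It therefore maps into the closed set \(B\backslash G-F_g\).
This proves (1).

On \(\Omega_g=U\times\A\times U^+\), the torus acts by conjugation on \(U\), with non-zero weights on \(\A\), and trivially on \(U^+\).
Hence \(\Omega^T=oG\).
By (W2), the translates \(\sigma oG\) are disjoint.
It remains to show that the open sets \(\sigma\Omega\) cover \(\overline G\).

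If they do not, the complement contains a closed orbit \(zG\) of the right action.
By (W2), we can write \(z=g_1ag_2\) with \(a\in\A\).
Then \(aG\) is closed and contains \(aT\), so it contains \(o\).
Thus \(z\in GoG\).
But \(G\) is the union of the sets \(\sigma UB^+\), and \(B^+\) fixes \(o\).
So \(GoG\) lies in the union of the \(\sigma\Omega\), a contradiction.
\end{proof}

Set \(F=(B\backslash G)\times S\), and pull the \(L_\lambda\) back to \(F\).
Fix a basis of \(W\) consisting of weight vectors.
Over \(F_g\times S\), let \(I_\chi\) be the fractional ideal generated by the coordinates of \(ygw(s)\) of weight at least \(\chi\).
Changing the section of \(G\to B\backslash G\) multiplies this list of coordinates by an invertible matrix, so these ideals glue.
Define \(\Xi\), \(C\), and \(M_w\) as in \S\ref{sec:intromain}.

We apply Section~\ref{sec:newton} to the pairs
\[
(\chi,I_\chi)\ \text{ for }\chi\in\Xi\qquad\text{and}\qquad(-\alpha,\O_F)\ \text{ for the simple roots }\alpha.
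\]
The condition \(\fa_0=\O_F\) follows from \eqref{eq:hyp}.
Indeed, in the first case the \(I_\chi\) are ideals, and in the second no non-empty sum of these characters is zero.
We have \(M'=M_w\), and when \(S\) is a point, \eqref{eq:lp} is the function \(\phi_E\) of the introduction.
Proposition~\ref{prop:model} thus provides the variety \(Y\) and the divisors \(D_\lambda\) promised there.

Let \(Z_\Omega\subset Z\) be the preimage of \(\Omega\).
It maps to \(F\) by means of \(p\).

\begin{proposition}\label{prop:local}
There is a \(T\)-equivariant \(U\)-torsor \(q\colon Z_\Omega\to\Spec\cR\) over \(F\).
Over \(F_g\times S\), it is the projection from \(U\times\Spec\cR\), where \(T\) acts on \(U\) by conjugation.
\end{proposition}
\begin{proof}
The map
\[
U\times\A\times U^+\times S\times W\to\Omega_g\times S\times W,\qquad(u,a,y,s,v)\mapsto(uayg,s,uv)
\]
is an isomorphism, and \(UTU^+g\) is dense in \(G\).
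So the part of \(Z_\Omega\) over \(F_g\times S\) is \(U\times Z_g\), where \(Z_g\subset\A\times U^+\times S\times W\) is the closure of the set of points
\[
(\overline t,\ y,\ s,\ t\cdot ygw(s)),\qquad t\in T.
\]
For \(\lambda\in M\), let \(x^\lambda\) be the function \(utyg\mapsto\lambda(t)\), which generates \(L_\lambda\) over \(F_g\).
The variety \(Z_g\) is affine over \(F_g\times S\), and its algebra is generated by the coordinates on \(\A\) and on \(W\).
These are the functions \(x^{-\alpha}\), for the simple roots \(\alpha\), and the functions \(c\,x^\chi\), for the coordinates \(c\) of \(ygw(s)\) of weight \(\chi\).
If \(c\) has weight \(\chi'\geq\chi\), then \(c\,x^\chi\) is the product of \(c\,x^{\chi'}\) and a monomial in the \(x^{-\alpha}\).
So the algebra is \(\bigoplus\fa_\lambda x^\lambda\), which is \(\cR\).

We have shown that over each \(F_g\times S\), the \(U\)-invariant functions on \(Z_\Omega\), viewed as rational functions on \(G\times S\), form the algebra \(\cR\).
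This description does not involve \(g\), so the projections \(U\times Z_g\to Z_g\) glue.
\end{proof}

The proof also gives a practical way to find \(\phi_E\).
Take any section of \(G\to B\backslash G\) near the centre of \(E\).
In \eqref{eq:lp}, we may replace the pairs \((\chi,I_\chi)\) by the pairs \((\chi,(c))\), where \(c\) runs over the non-zero coordinates of \(gw\) along the section and \(\chi\) is the weight of \(c\).

\section{Localisation}\label{sec:localisation}

\subsection{The contribution of one piece of the fixed locus}
By Proposition~\ref{prop:local}, the map \(q\) takes \(Z_\Omega^T\) isomorphically to \((\Spec\cR)^T\), which is closed in \(F\).
In particular, \(Z_\Omega^T\) is proper and \(\varepsilon(Z_\Omega)\) is defined.

\begin{proposition}\label{prop:piece}
We have \(\varepsilon(Z_\Omega)=\varepsilon(\Spec\cR)\big/\prod_{\alpha>0}(-\alpha)\).
\end{proposition}
\begin{proof}
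Write \([\Spec\cR]=i_*\zeta\), with \(\zeta\) a class on the fixed locus.
Over this locus the torsor \(q\) has the \(T\)-equivariant section \(Z_\Omega^T\), so the preimage of the locus is \(U\times Z_\Omega^T\).
By flat pull-back, \([Z_\Omega]\) is the push-forward of \([U]\times\zeta\).
As a \(T\)-variety, \(U\) is the representation whose weights are the negative roots.
Hence \([U]\) is the class of the identity divided by \(\prod_{\alpha>0}(-\alpha)\).
\end{proof}

\subsection{Proof of the main theorem}
We prove the formula for families.

\begin{theorem}\label{thm:family}
Assume \eqref{eq:hyp}.
For every \(j\geq0\), the class \(f_*(\cL^j\cap[Z])\in A_T(W)\) equals
\begin{equation}\label{eq:family}
c_N(W)\sum_{\sigma\in\Weyl}\sigma\left(\frac1{\prod_{\alpha>0}(-\alpha)}\int_C\Big(\int_Y(L_\omega+A-\omega)^j\,e^{L_\lambda-D_\lambda}\Big)e^{-\lambda}\,d\lambda\right).
\end{equation}
For \(j=h\), this is \(\deg f\cdot[\Orb(w)]\).
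\end{theorem}
\begin{proof}
Since \(A_T(W)\) embeds in \(\cQ\), we may work after localisation.
Write \([Z]=i_*\zeta\), with \(\zeta\) a class on \(Z^T\).
By Lemma~\ref{lem:cover}, the scheme \(Z^T\) is the disjoint union of the translates \(\sigma Z_\Omega^T\), and so it is proper.
As \(W\) is affine, \(f\) sends each connected component of \(Z^T\) to a \(T\)-fixed point of \(W\).
Translation shows that every such point has class \(c_N(W)\).
Therefore
\[
f_*(\cL^j\cap[Z])=c_N(W)\sum_{\sigma\in\Weyl}\int_{\sigma Z_\Omega^T}\cL^j\cap\zeta .
\]
A representative of \(\sigma\) acts on the pair \((Z,\cL)\) and normalises \(T\).
So the term indexed by \(\sigma\) is the image under \(\sigma\) of the term indexed by \(1\).

Restriction to \(Z_\Omega\) shows that the part of \(\zeta\) on \(Z_\Omega^T\) is \(i_*^{-1}[Z_\Omega]\).
Moreover, \(Z_\Omega^T\) lies over \(oG\times S=F\), and there the equivariant class of \(\cL\) is \(L_\omega+A-\omega\) by (W3).
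The term indexed by \(1\) is thus
\[
\int_F(L_\omega+A-\omega)^j\cap\varepsilon(Z_\Omega).
\]
Propositions~\ref{prop:piece} and~\ref{prop:rees} now give \eqref{eq:family}.
The last statement is Proposition~\ref{prop:push}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(S\) to be a point.
The integral over \(Y\) in \eqref{eq:family} is then \(V_j(\lambda)\), so the first two statements follow from Theorem~\ref{thm:family} and Proposition~\ref{prop:push}.

The lattice \(M_w\) is spanned by the roots and the weights that occur in \(w\), because every weight in \(\Xi\) is congruent to one of the latter modulo roots.
Hence \(\Gamma\cap Z_G\) is the diagonalisable group scheme with character group \(M/M_w\).
This gives the last statement.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Groups of semisimple rank one}\label{sec:rankone}
Suppose that \(G\) has a single positive root \(\alpha\).
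Then \(Y=F=\P^1\), and
\begin{equation}\label{eq:rankone}
V_0(\lambda)=\langle\lambda,\alpha^\vee\rangle-\sum_{u\in\P^1}\phi_u(\lambda),\qquad
V_h(\lambda)=(-\omega)^hV_0(\lambda)+h(-\omega)^{h-1}\langle\omega,\alpha^\vee\rangle .
\end{equation}
Theorem~\ref{thm:main} is then fully explicit for all weights and all stabilisers.

To compare with \cite{Deo}, take \(G=\GL(2)\) and \(W=\bigoplus\Sym^{a_i-b_i}V\otimes\det^{b_i}\), with \(d_i=a_i+b_i>0\).
Let \(v_1,v_2\) be the weights of \(V\), and set \(\lambda_\theta=(1-\theta)v_1+\theta v_2\).
The cone \(C\) is spanned by the \(\lambda_\theta\) with \(\theta\geq b\), where \(b\) is the least \(b_i/d_i\) with \(w_i\neq0\).
Suppose that \(w_i\) vanishes to order \(r_i\) at \(u\).
Its coordinate of weight \((a_i-j)v_1+(b_i+j)v_2\) vanishes at \(u\) to order at least \(r_i-j\), with equality for \(j=0\) and \(j=r_i\).
It follows that
\[
\phi_u(\lambda_\theta)=(x_u(\theta)-\theta)_+,
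\]
where \(x_u(\theta)\) is the least \(x\) such that \((x,\theta)\) lies in the Newton polygon attached to \(u\) in \cite{Deo}.

Write \(V(\theta)=V_0(\lambda_\theta)\), and normalise the measure by \(M\).
The integral over \(C\) is \(2\int_b^\infty V(\theta)\lambda_\theta^{-3}d\theta\).
After two integrations by parts, the term of \eqref{eq:main} with \(\sigma=1\) becomes
\[
\frac{V(b)}{\lambda_b^2(v_1-v_2)^2}-\frac1{(v_1-v_2)^3}\left(\frac{V'(b^+)}{\lambda_b}+\sum_{\theta>b}\frac{V'(\theta^+)-V'(\theta^-)}{\lambda_\theta}\right).
\]
In the notation of \cite{Deo}, we have \(V(b)=1-2b-\sum r^u_{\rm gen}\) and \(V'(b^+)=-2+\sum s^u\), where the sums are over the points with \(\phi_u\neq0\).
The corners of \(\phi_u\) lie at \(\theta=r^u\) and at the vertices of the polygon.
They give the first term of \(G^u\) and the terms \(H^u(j)\), respectively.
So we recover \cite[Theorem~1.3]{Deo}.
(The factor \((1-b)v_1+v_2\) in its statement should be read as \(\lambda_b\), as it is in its proof.)

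\begin{example}
Here the weights have both signs and the stabiliser is infinite.
Let \(G=\SL(2)\), in characteristic zero, and let \(w\in\Sym^dV\) be the \(d\)-th power of a linear form, with \(d\) odd.
Let \(v\) be the fundamental weight, and take \(\omega=2v\).
Then \(C\) is the whole line, and \(V_0(cv)=c-c_+\).
The closure of \(\overline\Gamma\) is a union of \(d\) lines in \(\overline G=\P^3\), so \(h=1\) and \(\deg\overline\Gamma=2d\).
By \eqref{eq:rankone}, the integral of \(V_1e^{-\lambda}\) is \(2/v\), and hence \([\Orb(w)]=-c_N(W)/(dv^2)\).
\end{example}

\subsection{From classes to degrees}
Let \(G=\SL(2)^k\times\Gm\), with the last factor acting on \(W\) by scalars.
Then \(\overline\Gamma\) is the stabiliser of \([w]\in\P W\) in \(\PGL(2)^k\).
Suppose that \(\Xi\) has a greatest element \(\chi_0\), and that \(L_{\chi_0}=\O(a_1,\dots,a_k)\) with all \(a_i>0\).
For \(s\in\R^k_{\geq0}\), set
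\[
\lambda(s)=\chi_0-\sum s_i\alpha_i\qquad\text{and}\qquad\delta(s)=\frac{L_{\lambda(s)}^k}{k!}-V_0(\lambda(s)).
\]

\begin{lemma}\label{lem:degree}
If \(\delta\) has bounded support, then
\[
(3k)!\left(\prod_i\frac{a_i^3}6-\int_{\R^k_{\geq0}}\delta(s)\prod_i(a_i-2s_i)\,ds\right)
\]
equals \(|\overline\Gamma|\deg\Orb([w])\) if \(\overline\Gamma\) is finite, and is zero otherwise.
\end{lemma}
\begin{proof}
Let \(\xi_0\) be the cocharacter of scalars.
Evaluation at \(\xi_0\) sends \([\Orb(w)]\) to \(\deg\Orb([w])\) and \(c_N(W)\) to \(1\).
So we must evaluate at \(\xi_0\) the sum over \(\Weyl\) in \eqref{eq:main}, with \(h=0\).
The cone \(C\) and the lattice \(M_w\) both have the basis \(\chi_0,-\alpha_1,\dots,-\alpha_k\).
We treat the two terms of \(V_0=L_\lambda^k/k!-\delta\) separately.

Let \(w'\) be a basis of the forms of multidegree \((a_1,\dots,a_k)\), viewed as a vector in a direct sum of copies of the space of such forms.
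It has the same cone and lattice as \(w\), and for it \(D_\lambda=0\).
Its orbit map extends to a morphism on \((\P^3)^k\) defined by sections of \(\O(a_1,\dots,a_k)\).
By Theorem~\ref{thm:main} for \(w'\), the term \(L_\lambda^k/k!\) contributes the top self-intersection of this line bundle, which is \((3k)!\prod(a_i^3/6)\).

The integral of the second term converges near \(\xi_0\).
Write \(\lambda=c\lambda(s)\), so that \(d\lambda=c^k\,dc\,ds\) and the second term is \(c^k\delta(s)\).
The function \(\sum_\sigma\sigma\big(e^{-\lambda}/\prod(-\alpha_i)\big)\) is analytic, and its value at \(\xi_0\) is \(e^{-c}c^k\prod(a_i-2s_i)\).
Integrating over \(c\) gives the factor \((3k)!\).
\end{proof}

\subsection{Orbits of curves on a quadric surface}\label{sec:curves}
We apply Lemma~\ref{lem:degree} with \(k=2\), writing \((s,t)\) for \((s_1,s_2)\).
The flag variety is the quadric surface itself, and \(L=L_{\lambda(s,t)}\) has bidegree \((a-2s,b-2t)\).
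Translations give a section of \(G\to F\) on each affine chart.
Along it, the coordinates of \(gw\) are the coefficients in
\[
f(x+\sx,y+\sy)=\sum f_{ij}(x,y)\,\sx^i\sy^j,
\]
and \(f_{ij}\) has weight \(\lambda(i,j)\).
Let \(\nu\) be a divisorial valuation centred in the chart.
Linear programming duality turns \eqref{eq:lp} into
\begin{equation}\label{eq:dual}
\phi_\nu(\lambda(s,t))=\sup_{\mu_1,\mu_2>0}\big(\Psi(\mu)-s\mu_1-t\mu_2\big),\qquad
\Psi(\mu)=\min_{i,j}\big(\nu(f_{ij})+i\mu_1+j\mu_2\big).
\end{equation}

Set \(u=(1-s-t)_+\).
Along a component of \(X\), the function \(f\) has order one, while \(f_{10}\) and \(f_{01}\) have order zero.
So \eqref{eq:dual} gives \(u\) along the components of \(X\), and zero along all other curves of \(F\).
Hence
\[
D_{\lambda(s,t)}=u\,\pi^*X+\sum_{p\in X}D_p,
\]
with \(D_p\) supported over \(p\), and
\begin{equation}\label{eq:delta}
\delta(s,t)=u\,(L\cdot X)-u^2ab-\frac12\sum_{p\in X}D_p^2 .
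\end{equation}

Fix \(p\), and use the notation of \S\ref{sec:introcurves}.
Let \(\Delta\) be the convex region above the Newton polygon of \(f\).
Let \(R_{s,t}\) be the part of the first quadrant lying in \(R-(s,t)\).
Write \(|\cdot|\) for area, and set \(\eta(r)=(r-s-t)_+-ru\).

\begin{proposition}\label{prop:localterm}
We have
\[
-D_p^2=2|R_{s,t}|-2u\big(2|R|-ms-lt\big)+2u^2|R|+\sum_{i=1}^m\int_{\ord\xi_i}^\infty\frac{\eta(r_i(\rho))^2}{r_i(\rho)}\,d\rho .
\]
\end{proposition}
\begin{proof}
For \(e\geq0\), set
\[
\ell_{s,t}(e)=\min_{(i,j)\in\Delta}\big((i-s)_++e(j-t)_+\big),\qquad
\ell(e)=\ell_{0,0}(e)=\sum_i\min(e,\ord\xi_i).
\]
Both functions vanish at \(0\), are piecewise linear, and have corners only at the numbers \(\ord\xi_i\).
Always \(\ell_{s,t}(e)\geq\ell(e)-s-te\).
Suppose that \(r\geq1\) of the roots share a leading term \(cx^e\).
Counting their Galois conjugates shows that the edge of \(\Delta\) with normal \((1,e)\) has width and height at least \(r\).
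If \(s+t\leq r\), this edge contains a point \((i,j)\) with \(i\geq s\) and \(j\geq t\), and so
\begin{equation}\label{eq:edge}
\ell_{s,t}(e)=\ell(e)-s-te .
\end{equation}

\emph{Step 1: the Newton polyhedra.}
Pass to a cover \(x=z^q\) on which all \(\xi_i\) lie in \(\k[[z]]\).
Let \(\nu\) be a divisorial valuation centred at \(z=y=0\), scaled so that \(\nu(x)=1\).
Set \(e=\nu(y)\), and let \(r_\nu(\rho)\) be the number of \(i\) with \(\nu(y-\xi_i)\geq\rho\).
The number \(\Psi(\mu)\) is the value on \(f(x+\sx,y+\sy)\) of the Gauss extension of \(\nu\) that gives \(\sx\) and \(\sy\) the values \(\mu_1\) and \(\mu_2\).

Suppose first that \(\mu_1\leq1\) or \(\mu_2\leq e\).
Then the initial forms of \(x+\sx\) and \(y+\sy\) are algebraically independent.
The valuation is thus monomial in these two elements, with weights \(\min(\mu_1,1)\) and \(\min(\mu_2,e)\).
By the minimax theorem, the supremum in \eqref{eq:dual} over such \(\mu\) is
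\[
\max_{0\leq\mu_1\leq1,\ 0\leq\mu_2\leq e}\ \min_{(i,j)\in\Delta}\big(\mu_1(i-s)+\mu_2(j-t)\big)=\ell_{s,t}(e).
\]

Suppose next that \(\mu_1>1\) and \(\mu_2>e\), and put \(\rho=\min(\mu_2,\mu_1-1+e)\).
Since the characteristic is zero, Taylor expansion shows that \(y+\sy-\xi_i(x+\sx)\) has the value
\[
\min\big(\nu(y-\xi_i),\ \mu_2,\ \mu_1-1+\ord\xi_i\big)=\min\big(\nu(y-\xi_i),\rho\big).
\]
The equality is clear if \(\ord\xi_i=e\), and otherwise both sides are \(\min(e,\ord\xi_i)\).
For a given \(\rho\), the best choice in \eqref{eq:dual} is \(\mu=(\rho+1-e,\rho)\).
As \(r_\nu\) is non-increasing, the supremum over such \(\mu\) is
\[
\ell(e)-s-te+\int_e^\infty(r_\nu(\rho)-s-t)_+\,d\rho .
\]
If this integral is positive, then more than \(s+t\) roots satisfy \(\nu(y-\xi_i)>e\).
These roots share a leading term of order \(e\), so \eqref{eq:edge} holds.
In all cases, therefore,
\[
\phi_\nu(\lambda(s,t))=\ell_{s,t}(e)+\int_e^\infty(r_\nu(\rho)-s-t)_+\,d\rho .
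\]
Subtracting \(u\) times \(\nu(f)=\ell(e)+\int_e^\infty r_\nu\), we get
\begin{equation}\label{eq:nuD}
\nu(D_p)=\int_0^e\big(\ell'_{s,t}-u\ell'\big)\,d\rho+\int_e^\infty\eta(r_\nu(\rho))\,d\rho .
\end{equation}

\emph{Step 2: the self-intersection.}
Take \(j\geq1\) and \(\theta\in z\k[z]\) modulo \(z^j\).
On a high enough blow-up of the cover, let \(\mathcal E_{\theta,j}\) be the divisor of the ideal \((z^j,y-\theta)\) minus the divisor of the ideal \((z^{j-1},y-\theta)\).
These are the total transforms of the exceptional curves of distinct point blow-ups.
They are thus pairwise orthogonal, with self-intersection \(-1\).
Also, \(\nu(\mathcal E_{\theta,j})\) is the length of the part of the interval \([(j-1)/q,\,j/q]\) lying below \(\nu(y-\theta)\).

Since \eqref{eq:nuD} holds for all \(\nu\), the pull-back of \(D_p\) is \(\sum c_{\theta,j}\mathcal E_{\theta,j}\), with the following coefficients.
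The coefficient \(c_{0,j}\) is the value of \(\ell'_{s,t}-u\ell'\) on the \(j\)-th interval.
For \(\theta\neq0\), we have \(c_{\theta,j}=\eta(r)\), where \(r\) is the number of roots congruent to \(\theta\) modulo \(z^j\).
The sum is finite because \(\eta(0)=\eta(1)=0\).
The cover has degree \(q\), so
\[
-D_p^2=\frac1q\sum c_{\theta,j}^2=\int_0^\infty\big(\ell'_{s,t}-u\ell'\big)^2d\rho+\sum_i\int_{\ord\xi_i}^\infty\frac{\eta(r_i(\rho))^2}{r_i(\rho)}\,d\rho .
\]

Cutting \(R\) and \(R_{s,t}\) into horizontal trapezia gives \(\int\ell'^2=2|R|\) and \(\int\ell_{s,t}'^2=2|R_{s,t}|\).
The cross term matters only when \(s+t<1\).
In that case \eqref{eq:edge} holds at every \(e=\ord\xi_i\).
Since \(\ell'(\rho)\) counts the roots of order greater than \(\rho\), and \(\sum\ord\xi_i=l\), we get
\[
\int_0^\infty\ell'_{s,t}\,\ell'\,d\rho=\sum_i\ell_{s,t}(\ord\xi_i)=2|R|-ms-lt .\qedhere
\]
\end{proof}

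\begin{proof}[Proof of Theorem~\ref{thm:curves}]
By \eqref{eq:delta} and Proposition~\ref{prop:localterm}, the function \(\delta\) has bounded support.
For a function \(g\) on the first quadrant, write
\[
\langle g\rangle=720\iint(a-2s)(b-2t)\,g\,ds\,dt .
\]
By Lemma~\ref{lem:degree}, we must compute \(20a^3b^3-\langle\delta\rangle\).
For \(k\geq1\), we have \(\iint s^it^ju^k\,ds\,dt=i!\,j!\,k!/(i+j+k+2)!\).
This gives
\begin{align*}
\langle u\rangle&=120ab-60a-60b+24,&\langle us\rangle&=30ab-12a-24b+8,\\
\langle u^2\rangle&=60ab-24a-24b+8,&\langle ut\rangle&=30ab-24a-12b+8,
\end{align*}
and, by scaling, \(\langle(r-s-t)_+^2\rangle=r^4\big(60ab-24r(a+b)+8r^2\big)\).
Since \(L\cdot X=2ab-2bs-2at\), the first two terms of \eqref{eq:delta} contribute
\[
180a^2b^2-156ab(a+b)+48(a^2+b^2)+88ab-16(a+b)
\]
to \(\langle\delta\rangle\).
The same values give \(\frac12\langle\eta(r)^2\rangle=r\gamma(r)\), and changing the order of integration gives
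\[
\big\langle|R_{s,t}|\big\rangle=720\int_Rst(a-s)(b-t)\,ds\,dt .
\]
By Proposition~\ref{prop:localterm}, it follows that \(\langle-\frac12D_p^2\rangle=\kappa(p)\).
\end{proof}

\subsection{Orbits of rational self maps}\label{sec:maps}
\begin{proof}[Proof of Theorem~\ref{thm:maps}]
We apply Lemma~\ref{lem:degree} with \(k=1\) and \(a_1=n+1\).
In an affine coordinate, write \(\varphi=(P,Q)\), so that the fixed points are the zeros of \(J=P-xQ\).
The conjugate of \(\varphi\) by the translation by \(x\) is the pair
\[
\big(P(x+\sx)-xQ(x+\sx),\ Q(x+\sx)\big).
\]
The coefficient of \(\sx^j\) has weight \(\lambda(j)\) in the first entry and \(\lambda(j+1)\) in the second.
Subtracting \(\sx\) times the second entry from the first preserves these weights, and turns the first entry into \(J(x+\sx)\).

Suppose that a polynomial \(g\) has order \(r\) at \(u\).
In any characteristic, the coefficient of \(\sx^j\) in \(g(x+\sx)\) has order at least \(r-j\) at \(u\), with equality for \(j=0\) and \(j=r\).
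Let \(q\) be the order of \(Q\) at \(u\), so that \(m_u=\min(j_u,q+1)\).
Then \(\phi_u(\lambda(s))\) is the largest non-increasing convex function whose graph lies on or below the points \((0,j_u)\), \((j_u,0)\), \((1,q)\), and \((q+1,0)\).
The last two points are omitted if \(Q=0\).
Thus
\[
\phi_u(\lambda(s))=(m_u-s)_++(j_u-m_u)(1-s)_+ .
\]
We have \(\delta=\sum_u\phi_u\) and \(6\int_0^\infty(n+1-2s)(m-s)_+\,ds=3(n+1)m^2-2m^3\).
So Lemma~\ref{lem:degree} gives
\[
(n+1)^3-\sum_u\big(3(n+1)m_u^2-2m_u^3+(j_u-m_u)(3n+1)\big).
\]
Since \(\sum j_u=n+1\), this is the number in the theorem.
\end{proof}

\appendix
\section{Equivariant classes of orbits of non-reductive groups}\label{sec:nonred}

Let \(H\) be any connected linear algebraic group, with a maximal torus \(T\).
Let \(W\) be a representation of \(H\), and let \(w\in W\).
With rational coefficients \(A_H\) embeds in \(A_T\), so it is enough to find the \(T\)-equivariant class of \(\overline{Hw}\).

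Choose a connected reductive group \(G\) with \(T\subset G\subset H\), and a locally closed subvariety \(S^\circ\subset H\), such that multiplication \(G\times S^\circ\to H\) is an open embedding.
In characteristic zero, take a Levi subgroup and the unipotent radical.
In general, one can take \(G=T\) and a local section of the torsor \(H\to T\backslash H\).
Let \(S\) be a projective closure of \(S^\circ\), with an ample line bundle \(A\).
Set
\[
\widehat G=G\times\Gm,\qquad\widehat W=W\oplus\k,\qquad\widehat w(s)=(sw,1),
\]
where \(G\) acts trivially on \(\k\) and \(\Gm\) acts on \(\widehat W\) by scalars.
Let \(z\) be the standard character of \(\Gm\), and set \(\widehat M=M\oplus\Z z\).
These data satisfy \eqref{eq:hyp}.
Let \(f\) and \(h\) be as in Section~\ref{sec:param} for them.

\begin{theorem}\label{thm:nonred}
The class \(\deg f\cdot[\overline{Hw}]\) is obtained by setting \(z=0\) in the polynomial \eqref{eq:family} for \((\widehat G,\widehat W,\widehat w)\), with \(j=h\).
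If the stabiliser \(\Gamma\subset H\) of \(w\) is finite, then \(h=0\) and \(|\Gamma|=[\widehat M:M_{\widehat w}]\deg f\).
\end{theorem}
\begin{proof}
The variety \(\Orb(\widehat w)\) is the closure of the cone over \(Hw\times\{1\}\).
It meets the open set \(W\times\Gm\subset\widehat W\) in \(\Gm\cdot(\overline{Hw}\times\{1\})\).
So the restriction map
\[
A_{T\times\Gm}(\widehat W)\to A_{T\times\Gm}(W\times\Gm)=A_T(W)
\]
sends \([\Orb(\widehat w)]\) to \([\overline{Hw}]\).
This map sets \(z=0\), and the first statement follows from Theorem~\ref{thm:family}.

If \(\Gamma\) is finite, then \(\widehat G\times S^\circ\to\Orb(\widehat w)\) is generically finite of degree \(|\Gamma|\).
It factors through \(Z\), and by Proposition~\ref{prop:local} the map \(\widehat G\times S^\circ\to Z\) has degree \([\widehat M:M_{\widehat w}]\).
\end{proof}

\end{document}
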